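\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The truncated integral of Balazard, Saias, and Yor]{A short proof of Bui, Lester, and Milinovich's theorem on the integral of Balazard, Saias, and Yor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under the Riemann Hypothesis, Bui, Lester, and Milinovich proved an upper bound and an Omega theorem for the truncated Balazard--Saias--Yor integral. We give a short, self-contained proof of both. The upper bound follows from one application of the three circles theorem, and the Omega theorem, with both signs, from one application of the pigeonhole principle. The first argument also recovers the bounds of Carneiro, Chandee, and Milinovich for $S_1(t)$.
\end{abstract}

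\maketitle

\section{Introduction}

Write $\zeta(s)$, where $s=\sigma+it$, for the Riemann zeta-function, and put
\[
I(T)=\int_{-T}^{T}\frac{\log|\zeta(\frac12+it)|}{\frac14+t^2}\,dt.
\]
By a theorem of Balazard, Saias, and Yor \cite{BSY}, the Riemann Hypothesis (RH) holds if and only if $I(T)\to0$. Computations suggested to Borwein, Bradley, and Crandall \cite{BBC} that $I(T)\ll T^{-2}$. Bui, Lester, and Milinovich \cite[Theorem 1.1]{BLM} showed that this bound is false, although on RH it fails by at most a logarithmic factor. The purpose of this note is to give a simpler proof of their theorem, which is the following statement with $\Omega$ in place of $\Omega_\pm$.

\begin{theorem}\label{main}
If RH is true then, as $T\to\infty$,
\begin{equation}\label{upper}
I(T)=O\bigg(\frac1{T^2}\,\frac{\log T}{(\log\log T)^2}\bigg)
\end{equation}
and
\begin{equation}\label{omega}
I(T)=\Omega_\pm\bigg(\frac1{T^2}\,\frac{\sqrt{\log T}}{(\log\log T)^{3/2}}\bigg).
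\end{equation}
\end{theorem}

In \cite{BLM}, the upper bound is deduced from the formula of \cite{BSY} and from conditional pointwise bounds for $\arg\zeta(s)$, which are quoted from \cite[Chapter 13]{MV}. The Omega theorem is proved there by the resonance method of Soundararajan \cite{S2}. This requires an asymptotic formula for the mean value of $\log\zeta(s)$ against the squared modulus of a Dirichlet polynomial, the construction and truncation of a resonator, and the mean value theorem of Montgomery and Vaughan. We need none of these. Besides basic complex analysis and the Euler product, we use only the partial fraction formula \eqref{hadamard} and Chebyshev's estimate $p_k\asymp k\log k$ for the $k$th prime, $k\ge2$.

Our argument owes several ideas to earlier work. The use of the three circles theorem on RH, and estimates like Lemma \ref{horizontal}, go back to Littlewood (see \cite{L} and \cite[Chapter XIV]{T}). Classically one applies the Borel--Carath\'eodory inequality first and the three circles theorem second. We instead apply the three circles theorem directly to a bounded M\"obius transform of $\zeta'/\zeta$, and obtain a single bound that can be integrated all the way to the critical line. Lemma \ref{identity} is a variant of the contour integration in \cite[\S4]{BLM}. The proof of \eqref{omega} follows the plan of Montgomery \cite{M}, whose non-negative kernel we borrow, with a Gaussian (as in \cite{BS}) replacing the Fej\'er kernel. Lemma \ref{pigeonhole} is a version of the key step in Soundararajan's \cite[Lemma 3]{S1}, where Dirichlet's approximation theorem is followed by an average against the Fej\'er kernel. Here those two steps are merged.

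Let $S(t)=\frac1\pi\arg\zeta(\frac12+it)$ and $S_1(t)=\int_0^tS(u)\,du$. The analogue of \eqref{omega} for $S_1(t)$ is due to Tsang \cite{Ts}. For these two functions, more elaborate resonators gain a further factor $\sqrt{\log\log\log t}$ on RH \cite{BS,CM,Z}, which our argument does not give. The last section, which is not needed for Theorem \ref{main}, shows that our proof of \eqref{upper} also yields the bounds for $S_1(t)$ in \cite{CCM}.

\section{Various lemmas}

We assume RH from now on. Then $\log\zeta(s)$ continues analytically from $\sigma>1$ to the quadrant $\sigma>1/2$, $t>0$. We set
\[
f(s)=-\frac{\zeta'}{\zeta}(s)\qquad\text{and}\qquad F(s)=\int_0^\infty\log\zeta(s+a)\,da .
\]
Both $f(s)$ and $\log\zeta(s)$ are $O(2^{-\sigma})$ for $\sigma\ge3/2$. Since the singularities of $\log\zeta$ on the critical line are logarithmic, we have $\log\zeta(s+a)\ll1+|\log a|$ for $0<a\le1$, locally uniformly in $\sigma\ge1/2$, $t>0$. By dominated convergence, $F$ is continuous in this region and analytic in its interior. For $\sigma>1$ and all real $t$,
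\begin{equation}\label{series}
F(s)=\sum_{n\ge2}\frac{\Lambda(n)}{n^s(\log n)^2}.
\end{equation}
We also recall that Hadamard's factorization and Stirling's formula (see \cite[Chapter 12]{D}) give
\begin{equation}\label{hadamard}
\Re f(s)=\frac12\log\frac t{2\pi}-\sum_\rho\Re\frac1{s-\rho}+O\Big(\frac1t\Big)
\end{equation}
for bounded $\sigma>1/2$ and $t\ge2$, where $\rho$ runs over the nontrivial zeros. On RH, every term of this sum is positive.

The first two lemmas bound $F$ and relate it to $I(T)$.

\begin{lemma}\label{horizontal}
For large $T$,
\[
\sup_{\sigma\ge1/2}|F(\sigma+iT)|\le\int_{1/2}^\infty|\log\zeta(\sigma+iT)|\,d\sigma\ll\frac{\log T}{(\log\log T)^2}.
\]
\end{lemma}

\begin{proof}
The first inequality is clear. Let $A=\log T$. By \eqref{hadamard}, we have $\Re f<A/2$ in the disc $|s-2-iT|<3/2$. Hence
\[
g=\frac f{A-f}
\]
is analytic and satisfies $|g|<1$ in this disc. On the concentric circle of radius $1/2$ we have $f\ll1$, and so $|g|\le A^{-5/6}$ for large $T$. The three circles theorem says that the logarithm of the maximum of $|g|$ on the concentric circle of radius $r$ is a convex function of $\log r$. Taking $r=3/2-\delta$ with $0<\delta\le1$, we get
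\[
|g(\tfrac12+\delta+iT)|\le A^{-5\theta/6},\qquad\text{where}\quad
\theta=\frac{-\log(1-2\delta/3)}{\log3}\ge\frac{2\delta}{3\log3}\ge\frac{3\delta}5 .
\]
Since $f=Ag/(1+g)$, this gives
\[
|f(\tfrac12+\delta+iT)|\le\frac A{A^{\delta/2}-1}\qquad(0<\delta\le1).
\]
Now $\log\zeta(s)=\int_0^\infty f(s+a)\,da$. Interchanging the order of integration and substituting $v=\frac12\delta\log A$, we conclude that
\begin{align*}
\int_{1/2}^\infty|\log\zeta(\sigma+iT)|\,d\sigma
&\le\int_0^\infty\delta\,|f(\tfrac12+\delta+iT)|\,d\delta\\
&\le\frac{4A}{(\log A)^2}\int_0^\infty\frac{v\,dv}{e^v-1}+O(1)\ll\frac A{(\log A)^2}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{identity}
For large $T$,
\[
T^2I(T)=-2\,\Im F(\tfrac12+iT)+O(1).
\]
\end{lemma}

\begin{proof}
The function $(1-1/s)\zeta(s)$ is analytic and zero-free for $\sigma>1/2$, and equals $1$ at $s=1$. Choosing the logarithm that vanishes at $s=1$, we see that
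\[
H(s)=\frac{\log\big((1-1/s)\zeta(s)\big)}{s(1-s)}
\]
is analytic for $\sigma>1/2$ and real for real $s$. On the critical line we have $|1-1/s|=1$ and $s(1-s)=\frac14+t^2$, so that $\Re H(\frac12+it)$ is the integrand of $I(T)$, an even function of $t$.

Apply Cauchy's theorem to $H$ in the half-strip $\sigma\ge1/2$, $0\le t\le T$. This is legitimate because $H(s)\ll|s|^{-2}$ as $\sigma\to\infty$, and because indentations of radius $\varepsilon$ at the finitely many zeros on the left edge contribute $O(\varepsilon\log(1/\varepsilon))$. The integral along the bottom edge is real, and therefore
\[
I(T)=2\,\Im\int_{1/2}^{1/2+iT}H(s)\,ds=-2\,\Im\int_{1/2}^\infty H(\sigma+iT)\,d\sigma .
\]
On the top edge, $T^2/(s(1-s))$ is the product of $iT/s$ and $iT/(s-1)$. Each factor has modulus at most $1$ and differs from $1$ by at most $\sigma/T$. As $\log(1-1/s)\ll1/|s|$, it follows that
\[
T^2H(s)=\log\zeta(s)+O\bigg(\frac\sigma T|\log\zeta(s)|+\frac{T^2}{|s|^3}\bigg)\qquad(s=\sigma+iT).
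\]
By Lemma \ref{horizontal} and the exponential decay of $\log\zeta(s)$, the integral of the error term over $\sigma\ge1/2$ is $O(T^{-1}\log T+1)=O(1)$.
\end{proof}

The third lemma takes the place of the resonance method.

\begin{lemma}\label{pigeonhole}
Let $C(t)=\sum_{n\ge1}a_n\cos(t\log n)$, where $a_n\ge0$ and $\sum a_n<\infty$. For any set $\mathcal P$ of $N$ positive integers, there is a $t\in[2^N,16^N]$ such that
\[
C(t)\ge\frac12\sum_{n\in\mathcal P}a_n-\frac{C(0)}{2^N}.
\]
\end{lemma}

\begin{proof}
Put $J=2^N$, and cut the unit circle into four equal half-open arcs. Sort the $4^NJ+1$ multiples $t$ of $J$ in $[0,16^N]$ into $4^N$ classes, according to the arcs that contain the points $n^{it}$, $n\in\mathcal P$. Some class has $J+1$ distinct members $t_0,\dots,t_J$. For each $n\in\mathcal P$, the unit vectors $n^{it_0},\dots,n^{it_J}$ make angles of at most $\pi/4$ with a common direction. Hence
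\[
\sum_{j,k=0}^JC(t_j-t_k)=\sum_{n\ge1}a_n\bigg|\sum_{j=0}^Jn^{it_j}\bigg|^2\ge\frac{(J+1)^2}2\sum_{n\in\mathcal P}a_n .
\]
The terms with $j=k$ contribute $(J+1)C(0)$. One of the other $J(J+1)$ terms is therefore at least $\frac12\sum_{n\in\mathcal P}a_n-C(0)/J$, and we take $t=|t_j-t_k|$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The bound \eqref{upper} is immediate from Lemmas \ref{horizontal} and \ref{identity}. For the Omega theorem, we show that a local average of $T^2I(T)$ is, up to $O(1)$, a cosine series to which Lemma \ref{pigeonhole} applies.

\begin{proof}[Proof of \eqref{omega}]
For $y>0$ and real $t$, let
\begin{equation}\label{D}
D_y(t)=\frac1{i\sqrt\pi}\int_{1-i\infty}^{1+i\infty}F(\tfrac12+it+w)\,y^we^{w^2}\,dw
=\sum_{n\ge2}\frac{\Lambda(n)\,e^{-\frac14\log^2(n/y)}}{n^{1/2+it}(\log n)^2}.
\end{equation}
The second equality comes from integrating \eqref{series} term by term. The integral shows that $D_y(t)\ll y$, uniformly in $y$ and $t$.

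Let $N$ be a large integer, $x=N\log N$, and $\mathcal P=\{p_{N+1},\dots,p_{2N}\}$. Then $\Re D_x(t)$ is a cosine series with non-negative coefficients $a_n$, whose sum is $D_x(0)\ll x$. By Chebyshev's estimate, every $p\in\mathcal P$ satisfies $p\asymp x$, and so $a_p\gg1/(\sqrt x\log x)$. Since $x/2^N\to0$, Lemma \ref{pigeonhole} provides a $t\in[2^N,16^N]$ with
\begin{equation}\label{large}
\Re D_x(t)\gg\frac N{\sqrt x\log x}\gg\frac{\sqrt N}{(\log N)^{3/2}}.
\end{equation}

Fix this $t$, and let $y\in\{1/x,1,x\}$. Move the part $|\Im w|\le N$ of the contour in \eqref{D} to the imaginary axis. On the two horizontal segments we have $|y^we^{w^2}|\le xe^{1-N^2}$, and $F\ll N$ by Lemma \ref{horizontal}. The two vertical tails contribute $O(xe^{-N^2})$. Thus
\begin{equation}\label{shift}
\frac1{\sqrt\pi}\int_{-N}^NF(\tfrac12+it+iu)\,y^{iu}e^{-u^2}\,du=D_y(t)+O(1).
\end{equation}
Now consider the kernels
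\[
K_\pm(u)=\frac{e^{-u^2}}{\sqrt\pi}\big(1\pm\sin(u\log x)\big)
=\frac{e^{-u^2}}{\sqrt\pi}\Big(1\pm\frac{x^{iu}-x^{-iu}}{2i}\Big).
\]
As $D_1(t)$ and $D_{1/x}(t)$ are $O(1)$, the three cases of \eqref{shift} give
\[
\int_{-N}^NF(\tfrac12+it+iu)K_\pm(u)\,du=\pm\frac{D_x(t)}{2i}+O(1).
\]
Multiplying by $\mp2$, taking imaginary parts, and using Lemma \ref{identity}, we obtain
\[
\int_{-N}^N\pm(t+u)^2I(t+u)\,K_\pm(u)\,du=\Re D_x(t)+O(1).
\]
Each kernel is non-negative and has integral $1$ over $\mathbb R$. Hence, by \eqref{large}, for each choice of sign there is a $T\in[t-N,t+N]$ with
\[
\pm T^2I(T)\gg\frac{\sqrt N}{(\log N)^{3/2}}.
\]
Since $\log T\asymp N$ and $N$ is arbitrarily large, this proves \eqref{omega}.
\end{proof}

\section{Littlewood's bound for $S_1(t)$}

Littlewood \cite{L} proved that $S_1(T)\ll\mathcal L$ on RH, where $\mathcal L=\log T/(\log\log T)^2$. Using the explicit formula and extremal functions of exponential type, Carneiro, Chandee, and Milinovich \cite{CCM} sharpened this to
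\begin{equation}\label{S1}
-\Big(\frac\pi{24}+o(1)\Big)\mathcal L\le S_1(T)\le\Big(\frac\pi{48}+o(1)\Big)\mathcal L .
\end{equation}
Larger circles in the proof of Lemma \ref{horizontal} give the same constants, together with the following explicit form of \eqref{upper}:
\begin{equation}\label{explicit}
T^2|I(T)|\le\Big(\frac{\pi^2}{12}+o(1)\Big)\mathcal L .
\end{equation}

\begin{proof}[Proof of \eqref{S1} and \eqref{explicit}]
Fix $0<c<2$ and $1/2<d<1/c$, and then fix $R>d$ so large that $\lambda=-R\log(1-d/R)<1/c$. With $A$ and $g$ as in Lemma \ref{horizontal} and $T$ large, we have $|g|<1$ in the open disc of radius $R$ about $\frac12+R+iT$. On the concentric circle of radius $R-d$ we have $\sigma\ge\frac12+d>1$, so that $f\ll1$ and $|g|\le A^{-c\lambda}$. At radius $R-\delta$, the exponent in the three circles theorem is $\log(1-\delta/R)/\log(1-d/R)\ge\delta/\lambda$. Therefore
\[
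|g(\tfrac12+\delta+iT)|\le A^{-c\delta}\qquad(0<\delta\le d).
\]
For $r<1$, the map $z\mapsto z/(1+z)$ sends $|z|\le r$ to the disc with diameter $[-\frac r{1-r},\frac r{1+r}]$. So at the same points
\[
|f|\le\frac A{A^{c\delta}-1}\qquad\text{and}\qquad\Re f\le\frac A{A^{c\delta}+1}.
\]
We insert these bounds into $F(\frac12+iT)=\int_0^\infty\delta f(\frac12+\delta+iT)\,d\delta$, where the range $\delta>d$ contributes $O(1)$. Since $\int_0^\infty v(e^v-1)^{-1}dv=\pi^2/6$ and $\int_0^\infty v(e^v+1)^{-1}dv=\pi^2/12$, and $c<2$ is arbitrary, we find that
\[
|F(\tfrac12+iT)|\le\Big(\frac{\pi^2}{24}+o(1)\Big)\mathcal L
\qquad\text{and}\qquad
\Re F(\tfrac12+iT)\le\Big(\frac{\pi^2}{48}+o(1)\Big)\mathcal L .
\]
Now \eqref{explicit} follows from Lemma \ref{identity}, and \eqref{S1} from Littlewood's formula $\pi S_1(T)=\Re F(\frac12+iT)+O(1)$ (see \cite[Theorem 9.9]{T}).
\end{proof}

\end{document}
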